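\documentclass[10pt]{article}

\usepackage{amsthm,amsmath,amssymb}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newcommand{\arxiv}[1]{\href{http://arxiv.org/abs/#1}{\texttt{arXiv:#1}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{\bf A direct proof of the splitting chain expansion for nestohedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
For a nestohedron $P_B$, Gruji\'c expanded the enumerator $F(P_B)$ of
generic linear functions over the splitting chains of the building set
$B$, and deduced that it is a Hopf algebra morphism. We prove the
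expansion from the definitions, without describing any face or normal
cone. A function fails to be generic, and its chain fails to split, for
the same reason: its maximum on some member of $B$ is attained twice.
This criterion also yields the Hopf morphism, the interpretation by
ordered colorings of graphs and the vertex deletion recurrence.
\end{abstract}

\section{Introduction}

Let $V$ be a set with $n$ elements and $Q\subset\mathbb{R}^V$ a convex
polytope. A function $f:V\rightarrow\mathbb{N}=\{1,2,\ldots\}$ is
$Q$-{\it generic} if the linear form
$\langle f,y\rangle=\sum_{i\in V}f(i)y_i$ is maximized at exactly one
point of $Q$. Billera, Jia and Reiner \cite[Section 9]{BJR} studied the
series
\[F(Q)=\sum_{f\ Q\text{-generic}}\mathbf{x}_f,\qquad
\mathbf{x}_f=\prod_{i\in V}x_{f(i)},\]
for generalized permutohedra. For the nestohedron $P_B$ of a connected
building set $B$, Gruji\'c \cite[Theorem 4.5]{G} proved that
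\[F(P_B)=\sum_{\alpha\models n}\zeta_\alpha(B)M_\alpha,\]
where $M_\alpha$ is a monomial quasisymmetric function and
$\zeta_\alpha(B)$ counts the splitting chains of $B$ of type $\alpha$.
He concluded that $B\mapsto F(P_B)$ is a morphism of combinatorial Hopf
algebras \cite[Corollary 4.7]{G}.

The original proof assigns a maximal nested set to each splitting chain,
and it depends on the descriptions of the face lattice and the normal
cones of $P_B$. Nested sets are also used by Gruji\'c, Pe\v{s}ovi\'c and
Stojadinovi\'c \cite[Section 5]{GPS} for a version weighted by
dimensions of faces. Another route goes through the Hopf monoid of
generalized permutohedra of Aguiar and Ardila
\cite[Sections 17 and 22]{AA}. The simplest earlier proof known to us is
due to Pe\v{s}ovi\'c \cite[Theorem 4.2]{Pe}, who treats the weighted
version for hypergraphs. He expands the enumerator over the braid fan
and computes the maximizing face summand by summand. He then identifies
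this face with the polytope of a disjoint union of minors and applies a
formula for the dimension of that polytope.

Each of these arguments determines the face on which $f$ is maximized,
although the theorem asks only whether this face is a point. We look
instead for a {\it tie}, that is, two elements of a member of $B$ which
share the largest value of $f$ on that member. A tie is the only
obstruction to genericity and the only obstruction to splitting. Both
facts take a few lines from the definitions, and together they prove the
theorem for every building set, connected or not.

These two facts have appeared separately. Functions without ties are the
{\it unique-maximum colorings} of a hypergraph, see \cite{CKP}. Their
relation to generic functions comes from the standard device of
maximizing over a Minkowski sum term by term, which is used in
\cite{Pe} and by Penaguiao \cite[Section 2.4]{Pen}; see also Rehberg
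\cite[Section 3]{R}. Their relation to discrete minors was observed by
Aval, Karaboghossian and Tanasa \cite[Section 3]{AKT}. We claim neither
fact as new. The simplification consists in showing that nothing else is
needed, either for the expansion or for the morphism property.

Sections 2 and 3 fix the notation for nestohedra and for chains. Section
4 contains the proof of the expansion and of the morphism property.
Section 5 treats graph-associahedra, and Section 6 lists the steps of
the earlier proofs that have been removed.

\section{Nestohedra}

A {\it building set} on $V$ is a collection $B$ of nonempty subsets of
$V$ which contains all singletons, and contains the union of any two of
its members that intersect. It is {\it connected} if $V\in B$ and {\it
discrete} if all its members are singletons. Its {\it nestohedron}
\cite{FS}, \cite{P} is the Minkowski sum
\begin{equation}\label{sum}
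P_B=\sum_{J\in B}\Delta_J,\qquad
\Delta_J={\rm Conv}\{e_i\mid i\in J\}\subset\mathbb{R}^V.
\end{equation}

For $I\subseteq V$ the {\it restriction} and the {\it contraction} are
\[B|_I=\{J\in B\mid J\subseteq I\},\qquad
B/I=\{J\setminus I\mid J\in B,\ J\not\subseteq I\}.\]
They are building sets on $I$ and on $V\setminus I$. For the
contraction, note that if $J\setminus I$ and $J'\setminus I$ intersect
then so do $J$ and $J'$. For $I\subseteq K\subseteq V$ the two
operations combine into the {\it minor}
\begin{equation}\label{minor}
(B|_K)/I=\{J\setminus I\mid J\in B,\ J\subseteq K,\ J\not\subseteq I\}.
\end{equation}

\begin{definition}
Let $f:V\rightarrow\mathbb{N}$ and $J\in B$. Two distinct elements
$a,b\in J$ are {\it tied in} $J$ if $f(a)=f(b)=\max_J f$. The function
$f$ is {\it tie-free} on $B$ if no member of $B$ has tied elements.
\end{definition}

\section{Weak orders and chains}

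We record a weak order on $V$ by its chain of lower sets
\[\mathcal{L}:\ \emptyset=I_0\subsetneq I_1\subsetneq\cdots\subsetneq
I_k=V.\]
The {\it type} of $\mathcal{L}$ is the composition
$(a_1,\ldots,a_k)\models n$ with $a_j=|I_j\setminus I_{j-1}|$. A
function $f:V\rightarrow\mathbb{N}$ with values $c_1<\cdots<c_k$ has the
chain $\mathcal{L}_f$ given by $I_j=\{i\in V\mid f(i)\leq c_j\}$. To
specify a function with a given chain is to choose its values, so
\begin{equation}\label{monomial}
\sum_{f:\,\mathcal{L}_f=\mathcal{L}}\mathbf{x}_f
=\sum_{c_1<\cdots<c_k}x_{c_1}^{a_1}\cdots x_{c_k}^{a_k}
=M_{{\rm type}(\mathcal{L})}.
\end{equation}
The last equality is the definition of the monomial quasisymmetric
function. For $V=\emptyset$ there is one function and one chain, and
$M_{()}=1$.

\section{Hopf algebra morphism}

A {\it combinatorial Hopf algebra} \cite{ABS} is a graded connected Hopf
algebra over a field together with a character, that is, an algebra map
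to the field. Morphisms are the graded Hopf algebra maps that preserve
the characters. The algebra $QSym$ with the basis $\{M_\alpha\}$ is an
example. Its coproduct is
$\Delta(M_\alpha)=\sum_{\beta\gamma=\alpha}M_\beta\otimes M_\gamma$,
where $\beta\gamma$ is the concatenation, and its character $\zeta_Q$ is
the evaluation at $(x_1,x_2,\ldots)=(1,0,0,\ldots)$.

Following \cite{G}, let $\mathcal{B}$ be the vector space whose basis is
the set of isomorphism classes of building sets, graded by $|V|$, with
\[B_1\cdot B_2=B_1\sqcup B_2,\qquad
\Delta(B)=\sum_{I\subseteq V}B|_I\otimes B/I.\]
Put $\zeta(B)=1$ for discrete $B$ and $\zeta(B)=0$ for all other $B$. We
recall the routine check that $(\mathcal{B},\zeta)$ is a combinatorial
Hopf algebra, which is needed only to state Corollary \ref{morphism}.
For $I\subseteq K$ the definitions give
$(B/I)|_{K\setminus I}=(B|_K)/I$ and $(B/I)/(K\setminus I)=B/K$, so both
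iterated coproducts of $B$ equal
$\sum_{I\subseteq K}B|_I\otimes(B|_K)/I\otimes B/K$. Restriction and
contraction act separately on the parts of a disjoint union, so $\Delta$
is multiplicative, and $\zeta$ clearly is. The unit is the building set
on $\emptyset$ and the counit is the projection to degree zero. An
antipode exists in every graded connected bialgebra
\cite[Section 1.4]{GR}.

\begin{definition}[\cite{G}, after \cite{BJR}]
A chain $\emptyset=I_0\subsetneq\cdots\subsetneq I_k=V$ is a {\it
splitting chain} of $B$ if all the minors $(B|_{I_j})/I_{j-1}$ are
discrete. The number of splitting chains of type $\alpha$ is denoted by
$\zeta_\alpha(B)$.
\end{definition}

\begin{theorem}\label{expansion}
Let $B$ be any building set on $V$. For every $f:V\rightarrow\mathbb{N}$,
\[f\text{ is $P_B$-generic}\iff f\text{ is tie-free}\iff
\mathcal{L}_f\text{ is a splitting chain}.\]
Consequently
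\[F(P_B)=\sum_{\alpha\models n}\zeta_\alpha(B)M_\alpha.\]
\end{theorem}

\begin{proof}
By \eqref{sum}, the points of $P_B$ are the sums $\sum_J y_J$ with
$y_J\in\Delta_J$ chosen independently. Each $\langle f,y_J\rangle$ is a
weighted average of the values of $f$ on $J$. Hence a sum maximizes $f$
exactly when every $y_J$ is supported on the elements of $J$ with the
largest value. If $f$ is tie-free, this determines every $y_J$, and the
maximizer is unique. If $a$ and $b$ are tied in $J$, the choices
$y_J=e_a$ and $y_J=e_b$, with the same optimal choice of the other
summands, give two maximizers that differ by $e_a-e_b$.

Let $c_1<\cdots<c_k$ be the values of $f$ and $I_j$ the sets of its
chain. By \eqref{minor}, the minor $(B|_{I_j})/I_{j-1}$ fails to be
discrete exactly when some $J\in B$ lies in $I_j$ and has two elements
outside $I_{j-1}$. This says that $f\leq c_j$ on $J$ with equality at
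least twice, which is a tie at the value $c_j$.

Both equivalences are proved. The expansion is the sum of
\eqref{monomial} over the splitting chains.
\end{proof}

\begin{corollary}\label{morphism}
The linear map $F:(\mathcal{B},\zeta)\rightarrow(QSym,\zeta_Q)$ with
$F(B)=F(P_B)$ is a morphism of combinatorial Hopf algebras.
\end{corollary}

\begin{proof}
The map is graded and sends the unit to $1$, so it also preserves the
counit. A function is tie-free on $B_1\sqcup B_2$ if and only if its
restrictions are tie-free on $B_1$ and $B_2$, so $F$ is multiplicative.
The constant function $1$ is tie-free if and only if $B$ is discrete, so
$\zeta_Q\circ F=\zeta$.

For the coproduct, let $\beta=(a_1,\ldots,a_r)$ and
$\gamma=(a_{r+1},\ldots,a_k)$. By Theorem \ref{expansion},
$\zeta_{\beta\gamma}(B)$ counts the tie-free functions that take each
value $j$ exactly $a_j$ times. Given any $f$ with these multiplicities,
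put $I=\{i\mid f(i)\leq r\}$. The members $J\subseteq I$ form $B|_I$. On
any other member $J$ the maximum is attained only outside $I$, so the
ties in $J$ are the ties in $J\setminus I\in B/I$. Thus $f$ is tie-free
on $B$ if and only if $f|_I$ is tie-free on $B|_I$ and
$f|_{V\setminus I}-r$ is tie-free on $B/I$. Therefore
\[\zeta_{\beta\gamma}(B)=\sum_{|I|=a_1+\cdots+a_r}
\zeta_\beta(B|_I)\,\zeta_\gamma(B/I).\]
The two sides are the coefficients of $M_\beta\otimes M_\gamma$ in
$\Delta(F(B))$ and in $(F\otimes F)(\Delta(B))$. So $F$ is a bialgebra
map, and such a map between Hopf algebras always commutes with the
antipodes \cite[Section 1.4]{GR}.
\end{proof}

Every combinatorial Hopf algebra has exactly one morphism to
$(QSym,\zeta_Q)$ \cite[Theorem 4.1]{ABS}. Hence $F$ is the universal
morphism of $(\mathcal{B},\zeta)$, although that theorem was not used to
prove the corollary.

\begin{remark}\label{weighted}
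Ties also give the weighted expansion of \cite{GPS} and \cite{Pe}. Let
$G_f$ be the graph on $V$ whose edges are the tied pairs, and let $d(f)$
be the dimension of the set of maximizers of $f$ in $P_B$. By the first
paragraph of the proof of Theorem \ref{expansion}, the differences of
maximizers span the same space as the vectors $e_a-e_b$ for the edges
$ab$ of $G_f$. The orthogonal complement consists of the vectors
constant on the components of $G_f$, so $d(f)=n-c(G_f)$, where $c$
counts connected components. By the second paragraph, $ab$ is an edge
exactly when $a$ and $b$ lie in a common member of one of the minors
along $\mathcal{L}_f$. Now \eqref{monomial} gives
\[\sum_f q^{d(f)}\mathbf{x}_f=\sum_{\mathcal{L}}
q^{\,n-\sum_j c((B|_{I_j})/I_{j-1})}M_{{\rm type}(\mathcal{L})},\]
with the sums over all functions and all chains. Neither this argument
nor the proof of Theorem \ref{expansion} uses closure under unions, so
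both apply to the hypergraphs of \cite{Pe}.
\end{remark}

\section{The graph invariant $F_\Gamma$}

For a simple graph $\Gamma$ on $V$, let $B(\Gamma)$ be the building set
of nonempty subsets that induce connected subgraphs, and write
$F_\Gamma=F(P_{B(\Gamma)})$. A coloring $f:V\rightarrow\mathbb{N}$ is
{\it ordered} if no two distinct vertices of the same color are joined
by a path whose inner vertices, if there are any, all have smaller
colors. Such colorings are also known as vertex rankings, see
\cite{KMS}, \cite{CKP}. Let $F\mapsto(F)_1$ be the linear operator on
$QSym$ with $(M_\alpha)_1=M_{(\alpha,1)}$.

The following statements are from \cite[Section 7]{G}, where the second
is derived from an expansion over the rooted trees attached to the
vertices of the polytope.

\begin{corollary}\label{graphs}
The function $F_\Gamma$ enumerates the ordered colorings of $\Gamma$. If
$\Gamma$ is connected and nonempty, then
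\[F_\Gamma=\sum_{v\in V}(F_{\Gamma\setminus v})_1.\]
\end{corollary}

\begin{proof}
If a path shows that $f$ is not ordered, then its ends are tied in its
vertex set, which belongs to $B(\Gamma)$. Conversely, suppose that there
is a tie in $J\in B(\Gamma)$. Among the paths in $J$ that join two
distinct vertices of color $\max_J f$, take a shortest one. Its inner
vertices have smaller colors, so $f$ is not ordered. Thus ordered means
tie-free, and the first statement follows from Theorem \ref{expansion}.

If $\Gamma$ is connected then $V\in B(\Gamma)$, so a tie-free function
takes its largest value at a single vertex $v$. For any function with a
strict maximum at $v$, the members containing $v$ have no ties, and the
other members form $B(\Gamma\setminus v)$. Hence a tie-free function on
$B(\Gamma)$ is the same as a vertex $v$, a tie-free function on
$B(\Gamma\setminus v)$, and a value at $v$ larger than all the others.
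The choice of this last value turns each $M_\alpha$ into
$M_{(\alpha,1)}$.
\end{proof}

\begin{example}
Let $\Gamma$ be the path with consecutive vertices $1,2,3,4$, whose
polytope is the three-dimensional associahedron. The largest color is
used once and there is no independent set of size three, so only the
types $(1,1,1,1)$, $(2,1,1)$ and $(1,2,1)$ occur. All $24$ chains of the
first type split. For the second type we choose one of the three
nonadjacent pairs and order the other two vertices. For the third type
the top vertex must separate the equally colored pair, so it is $2$ or
$3$, with two pairs in each case. In agreement with
\cite[Section 5]{G},
\[F_\Gamma=24M_{(1,1,1,1)}+6M_{(2,1,1)}+4M_{(1,2,1)}.\]
\end{example}

\section{Conclusion}

The proof of Theorem \ref{expansion} uses only the defining formulas
\eqref{sum}, \eqref{minor} and \eqref{monomial}, each of them once. The
facet inequalities, nested sets, rooted trees and normal cones of
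\cite{G} do not occur. With \cite{Pe} it shares the termwise
maximization, and it omits the following steps of that proof.

\begin{itemize}
\item[(i)] {\it The passage to the braid fan.} We do not need to know
that $P_B$ is a generalized permutohedron. The quasisymmetry of $F(P_B)$
is a consequence of the proof.

\item[(ii)] {\it The identification of the maximizing face with the
polytope of the minors.} This identification holds only up to normal
equivalence, because different members of $B$ may contract to the same
set. If $B$ consists of all nonempty subsets of $\{1,2,3\}$ and
$f=(1,2,2)$, then the face is $e_1+2e_2+2e_3+2\Delta_{\{2,3\}}$, whereas
the minors give $e_1+e_2+e_3+\Delta_{\{2,3\}}$. The dimensions agree,
but an exact identification requires building multisets as in
\cite[Section 10]{AS}. The existence of a tie does not depend on
multiplicities.

\item[(iii)] {\it The decomposition into components and the dimension
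formula.} One tied pair already exhibits two maximizers. Components
enter only for the weighted statement in Remark \ref{weighted}.

\item[(iv)] {\it The universal property of $QSym$.} The product, the
coproduct and the character are checked directly on tie-free functions.
\end{itemize}

\end{document}
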